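\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bF}{\mathbb F}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}
\newcommand{\spn}[1]{\langle #1\rangle}

\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\sloppy

\title[Nested separations in excluded minors]
{On nested separations in excluded minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with a smaller bound, of the theorem of
Ben-David and Geelen that limits the number of nested $k$-separations
in an excluded minor for representability over a finite field.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a theorem of Ben-David and Geelen~\cite{bg}
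that was motivated by the following conjecture~\cite{rota}.

\begin{conjecture}[Rota]
Representability over any given finite field is characterized by a
finite list of excluded minors.
\end{conjecture}

Call $k$-separations $(A_1,B_1),\ldots,(A_n,B_n)$ {\em nested} when
$A_i$ is a proper subset of $A_{i+1}$ for all $i<n$. As in~\cite{bg},
iterated powers are written with the symbol $\tower$; for instance,
$\tower(a,b,c,d)=a^{b^{c^d}}$.

\begin{theorem}[Ben-David and Geelen]\label{main}
If $M$ is an excluded minor for representability over a field of finite
order $q$, and $k$ is a positive integer, then every sequence of nested
$k$-separations of $M$ has fewer than $\tower(q,q,k,6)$ terms.
\end{theorem}

The case $k=3$ is attributed in~\cite{bg} to Oxley, Vertigan, and
Whittle. Geelen, Gerards, and Whittle~\cite{solving} have announced a
proof of Rota's Conjecture, which we do not use.

The proof in~\cite{bg} sorts the subsets of each side of a separation
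into equivalence classes, and passes to subsequences, once for each of
four minors, until the classes stabilize. It then compares the
collections of all realizable ``schemes'' on both sides of the
separations. We need none of these steps. For the $i$th separation we
fix one representation of one minor $M_i$, we record one set of triples
of subspaces, and we apply the pigeonhole principle once. If the $i$th
and $j$th records agree, then a part of the representation of $M_i$ and
a part of the representation of $M_j$ fit together to represent $M$.
This argument, given in Lemma~\ref{key}, is the new ingredient.

Three ideas are kept from~\cite{bg}: reducing to linked separations,
studying $M$ through $M\del f$ and $M\con f$ for a suitable element
$f$, and gluing representations along a common subspace. Comparing sets
of subspaces along linked separations is also the method used by
Kant\'e, Kim, Kwon, and Oum~\cite{kkko} to bound the representable
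excluded minors for path-width. Beyond elementary matroid theory, the
only result that we assume is Tutte's Linking Theorem.

Geelen and Whittle~\cite{gw} showed that only finitely many excluded
minors have any given branch-width, and Ben-David and Geelen obtained
the bound $\tower(3,q,q,k,6)$ on their size. In Section~\ref{sec:bw} we
deduce the following smaller bound.

\begin{corollary}\label{bw}
An excluded minor of branch-width $k$ for representability over a field
of finite order $q$ has at most $\tower(2,2,q,k,3)$ elements.
\end{corollary}

Theorem~\ref{main} will follow from Theorem~\ref{main2}, which also
contains the extension to several fields given in~\cite{bg}.

\section{Preliminaries}

Undefined terms are as in Oxley~\cite{oxley}. The symbol $\subset$
denotes proper inclusion, and parts of a partition may be empty. For
sets $X$ and $Y$ of elements of a matroid $M$, put
\begin{eqnarray*}
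\sqcap_M(X,Y)&=& r_M(X)+r_M(Y)-r_M(X\cup Y) \mbox{ and}\\
\lambda_M(X)&=&\sqcap_M(X,E(M)-X).
\end{eqnarray*}
A partition $(A,B)$ of $E(M)$ is a {\em $k$-separation} if
$\lambda_M(A)<k$ and both parts have at least $k$ elements. Recall that
$\sqcap_M$ is nondecreasing in each argument, that
$\lambda_{M^*}=\lambda_M$, and that
$\lambda_N(X\cap E(N))\le\lambda_M(X)$ for every minor $N$ of $M$. If
$X$ and $Y$ are disjoint and $x\in Y$, then the rank formula for a
contraction gives
\begin{equation}\label{eq:con}
\sqcap_{M\con x}(X,Y-\{x\})=\sqcap_M(X,Y)-\sqcap_M(X,\{x\}).
\end{equation}

A {\em represented matroid} is a matroid $N$ with a fixed
representation over a field. We write $\spn{X}_N$, or just $\spn{X}$,
for the span of the vectors that represent the elements of $X$. Thus
$\sqcap_N(X,Y)=\dim(\spn{X}\cap\spn{Y})$.

We use the following theorem of Tutte~\cite{tutte}; see
also~\cite[Theorem~8.5.2]{oxley}.

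\begin{theorem}[Tutte's Linking Theorem]
For disjoint subsets $S$ and $T$ of the ground set of a matroid $M$,
there is a partition $(C,D)$ of $E(M)-(S\cup T)$ such that
$$\lambda_{M\con C\del D}(S)=
\min\{\lambda_M(Z)\,:\,S\subseteq Z\subseteq E(M)-T\}.$$
\end{theorem}

A contraction that preserves the connectivity of a partition has the
following properties.

\begin{lemma}\label{contract}
Let $(A,B)$ be a partition of the ground set of a matroid $M$, and let
$x\in B$ satisfy $\lambda_{M\con x}(A)=\lambda_M(A)$. Then
$(M\con x)|A=M|A$, and $\sqcap_{M\con x}(X,Y-\{x\})=\sqcap_M(X,Y)$
whenever $X\subseteq A$ and $x\in Y\subseteq B$.
\end{lemma}

\begin{proof}
By~\eqref{eq:con} we have $\sqcap_M(A,\{x\})=0$, so
$\sqcap_M(X,\{x\})=0$ for all $X\subseteq A$. This says that
$r_{M\con x}(X)=r_M(X)$, and the second assertion follows
from~\eqref{eq:con}.
\end{proof}

\section{Representations and separations}

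This section contains two facts from linear algebra. The first moves
subspaces from one separation to another; it is a variant of a result
of Geelen, Gerards, and Whittle~\cite[(5.7)]{ggw}, which also appears
in~\cite{kkko}.

\begin{lemma}\label{transport}
Let $(A,B)$ be a partition of the ground set of a represented matroid
$N$, and let $C$ and $T$ be disjoint subsets of $B$. Suppose that
$\lambda_N(A)\le k$, $\lambda_N(T)\le k$, and
$\sqcap_{N\con C}(A,T)\ge k$. Then the spaces
$$U=\spn{A}\cap\spn{B}\quad\mbox{and}\quad
W=\spn{E(N)-T}\cap\spn{T}$$
have dimension $k$, and there is an isomorphism $\phi:U\rightarrow W$
such that $\phi(\spn{X}\cap\spn{B})=\spn{X\cup C}\cap\spn{T}$ for all
$X\subseteq A$.
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map with kernel $\spn{C}$, and let
$P=\pi\spn{A}\cap\pi\spn{T}$; thus $\dim P\ge k$. If $a\in\spn{A}$ and
$t\in\spn{T}$ satisfy $\pi(a)=\pi(t)$, then $a-t\in\spn{C}$, so
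$a\in U$ and $t\in W$. Hence $P$ is contained in both $\pi(U)$ and
$\pi(W)$. Since $U$ and $W$ have dimension at most $k$, they have
dimension exactly $k$, and $\pi$ maps each of them isomorphically onto
$P$. Let $\phi=(\pi|_W)^{-1}\circ\pi|_U$.

Let $X\subseteq A$. We have $\pi(U)\subseteq\pi\spn{T}$, and we saw
that every $a\in\spn{X}$ with $\pi(a)\in\pi\spn{T}$ lies in $U$. So the
subspace $\spn{X}\cap\spn{B}$ of $U$ has image
$\pi\spn{X}\cap\pi\spn{T}$ under $\pi$. The subspace
$\spn{X\cup C}\cap\spn{T}$ of $W$ has the same image, as required.
\end{proof}

The second fact is the usual way of gluing two representations.

\begin{lemma}\label{glue}
Let $(A,B)$ be a partition of the ground set of a matroid $M$, and let
$M|A$ and $M|B$ be represented in $\bF$-vector spaces $V_1$ and $V_2$.
Suppose that $U$ is a subspace of $V_1$ and that
$\theta:U\rightarrow V_2$ is an injective linear map such that
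$$\dim\big(\theta(\spn{X}\cap U)\cap\spn{Y}\big)=\sqcap_M(X,Y)$$
for all $X\subseteq A$ and $Y\subseteq B$. Then $M$ is
$\bF$-representable.
\end{lemma}

\begin{proof}
Both $V_1$ and $V_2$ embed in the quotient of $V_1\oplus V_2$ by
$\{(u,-\theta(u)):u\in U\}$, where they meet exactly in $U$, now
identified with $\theta(U)$. In this quotient, $\spn{X}\cap\spn{Y}$ has
dimension $\sqcap_M(X,Y)$. So $\spn{X\cup Y}$ has dimension
$r_M(X)+r_M(Y)-\sqcap_M(X,Y)=r_M(X\cup Y)$.
\end{proof}

\section{Excluded minors}

For the rest of the paper, $\cF$ is a nonempty finite set of fields,
each with at most $q$ elements, where $q$ is an integer. A matroid is
{\em $\cF$-representable} if some field in $\cF$ represents it, and $M$
is an excluded minor for the class of such matroids. We put $E=E(M)$.

The first lemma is an observation from~\cite{bg}.

\begin{lemma}\label{element}
Let $(A,T)$ be a partition of $E$ with $A\neq\emptyset$,
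$\lambda_M(A)\le k$, and $|T|\ge 2q^k-1$. Then some element of $T$ lies
outside $\cl_M(A)\cup\cl_{M^*}(A)$.
\end{lemma}

\begin{proof}
Adding loops and parallel elements preserves representability, so $M$
is simple. The set $S=T\cap\cl_M(A)$ has rank
$\sqcap_M(A,S)\le k$. As $M|S$ is simple and $\cF$-representable,
$|S|\le q^k-1$. Since $M^*$ is also an excluded minor, the same bound
holds for $T\cap\cl_{M^*}(A)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $k\ge 0$ be an integer and let $s=|\cF|\tower(2,q,3k^2)$. If
$A_1\subset\cdots\subset A_{2s}$ are subsets of $E$ with
$\lambda_M(A_i)\le k$ for each $i$, then $\lambda_M(Z)<k$ for some set
$Z$ with $A_1\subseteq Z\subseteq A_{2s}$.
\end{lemma}

\begin{proof}
Suppose not; in particular, $\lambda_M(A_i)=k$ for each $i$. Let
$T=E-A_{s+1}$. By Tutte's Linking Theorem there is a partition $(C,D)$
of $A_{s+1}-A_1$ such that $L=M\con C\del D$ satisfies
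$\lambda_L(A_1)=k$.

\smallskip\noindent{\em The minors.}
Since $|T|\ge s-1\ge 2q^k-1$, Lemma~\ref{element} gives an element
$f\in T$ outside $\cl_M(A_{s+1})\cup\cl_{M^*}(A_{s+1})$. Then $f$ is
outside $\cl_L(A_1)\cup\cl_{L^*}(A_1)$. Applying~\eqref{eq:con} to $L$
and to $L^*$, we get
$$\lambda_{L\con f}(A_1)=\lambda_{L\del f}(A_1)=\lambda_L(A_1)=k.$$

For each $i\in\{1,\ldots,s\}$ choose $e_i\in A_{i+1}-A_i$. Let
$M_i=M\con e_i$ if $e_i\in C$, and let $M_i=M\del e_i$ otherwise. Fix a
representation, over a field in $\cF$, of each of the minors
$$M\del f,\quad M\con f,\quad M_1,\ \ldots,\ M_s,$$
and let $\bF_i$ be the field used for $M_i$. When a subset of $E$ is
used in one of these minors, the removed element is ignored. For each
such minor $N$, and each $Z\subseteq E-T$, put
$$W_N=\spn{E-T}_N\cap\spn{T}_N\quad\mbox{and}\quad
\tr_N(Z)=\spn{Z}_N\cap\spn{T}_N\subseteq W_N.$$

Consider one of these minors $N$ and a partition $(A,B)=(A_j,E-A_j)$,
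where $1\le j\le s$. Both $\lambda_N(A)$ and $\lambda_N(T)$ are at most
$k$. Moreover $N\con(C-A)\del(D-A)$ has one of $L$, $L\del f$, and
$L\con f$ as a minor, so $\sqcap_{N\con(C-A)}(A,T)\ge k$. By
Lemma~\ref{transport}, we have $\lambda_N(A)=\dim W_N=k$, and there is
an isomorphism $\phi_{N,j}:\spn{A}_N\cap\spn{B}_N\rightarrow W_N$ such
that
\begin{equation}\label{eq:move}
\phi_{N,j}(\spn{X}_N\cap\spn{B}_N)=\tr_N(X\cup(C-A))
\quad\mbox{for all }X\subseteq A.
\end{equation}

\smallskip\noindent{\em The pigeonhole argument.}
Identify each $W_{M_i}$ with $\bF_i^k$ by choosing a basis. The {\em
profile} of $i$ consists of the field $\bF_i$ and the set of all
triples
$$\big(\tr_{M\del f}(Z),\ \tr_{M\con f}(Z),\ \tr_{M_i}(Z)\big),$$
where $Z=X\cup(C-A_i)$ and $X$ ranges over the subsets of $A_i$. A
$k$-dimensional space over a field in $\cF$ has at most $q^{k^2}$
subspaces, as each is spanned by a list of $k$ vectors. So, given
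$\bF_i$, there are at most $q^{3k^2}$ possible triples. The set of
triples in a profile is nonempty, so there are fewer than $s$ possible
profiles. Hence two indices $i<j$ have the same profile.

\smallskip\noindent{\em The gluing.}
Let $(A,B)=(A_j,E-A_j)$, and note that $e_i\in A$ while $e_j,f\in B$.
Since $\lambda_N(A)=\lambda_M(A)$ for each of our minors $N$,
Lemma~\ref{contract} applies, to $(A,B)$ or to $(B,A)$, whenever $N$ is
a contraction. In particular, $M_j|A=M|A$ and $M_i|B=M|B$, these
equalities being trivial for deletions. So the vectors of $M_j$
represent $M|A$, and those of $M_i$ represent $M|B$, over the same
field $\bF_i$. Put
$$U=\spn{A}_{M_j}\cap\spn{B}_{M_j}\quad\mbox{and}\quad
\theta=\phi_{M_i,j}^{-1}\circ\phi_{M_j,j}.$$
We verify the hypothesis of Lemma~\ref{glue}.

Let $X\subseteq A$ and $Y\subseteq B$. The triple given by $X\cup(C-A)$
in the profile of $j$ also occurs in the profile of $i$, where it is
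given by $X_0\cup(C-A_i)$ for some $X_0\subseteq A_i$. Write this last
set as $X'\cup(C-A)$ with $X'\subseteq A$. Since $e_i\in A-A_i$, we have
$e_i\in X'$ if and only if $e_i\in C$. Let $N=M\con f$ if $f\in Y$, and
let $N=M\del f$ otherwise. By~\eqref{eq:move}, the equality of the two
triples gives
\begin{eqnarray}
\spn{X}_N\cap\spn{B}_N&=&\spn{X'}_N\cap\spn{B}_N\quad\mbox{and}
\label{eq:same}\\
\theta(\spn{X}_{M_j}\cap U)&=&\spn{X'}_{M_i}\cap\spn{B}_{M_i}.
\label{eq:theta}
\end{eqnarray}
Now
$$\sqcap_M(X,Y)=\sqcap_N(X,Y)=\sqcap_N(X',Y)=\sqcap_M(X',Y)
=\sqcap_{M_i}(X',Y).$$
Indeed, the second equality follows from~\eqref{eq:same}. Each of the
other three either deletes an element that is in neither argument,
which changes nothing, or contracts an element of one argument, which
is covered by Lemma~\ref{contract}. Finally, by~\eqref{eq:theta},
$$\sqcap_{M_i}(X',Y)=
\dim\big(\theta(\spn{X}_{M_j}\cap U)\cap\spn{Y}_{M_i}\big).$$
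Thus $M$ is $\bF_i$-representable by Lemma~\ref{glue}, a contradiction.
\end{proof}

The main result follows by an induction like the one used in~\cite{bg}
to find linked separations.

\begin{theorem}\label{main2}
Let $\cF$ be a nonempty finite set of fields of order at most $q$, let
$M$ be an excluded minor for $\cF$-representability, let $k$ be a
positive integer, and let
$$w=2|\cF|\tower\big(2,q,3(k-1)^2\big).$$
Then every chain of subsets $A$ of $E(M)$ with $\lambda_M(A)<k$ has
fewer than $w^k$ members. In particular, every sequence of nested
$k$-separations of $M$ has fewer than $|\cF|^k\tower(2,q,k,3)$ terms.
\end{theorem}

\begin{proof}
We show, by induction on $l\in\{0,\ldots,k\}$, that there is no chain
of $w^l$ sets $A$ with $\lambda_M(A)<l$. For $l=0$ this holds because
$\lambda_M$ is nonnegative. For $l\ge 1$, split such a chain into
$w^{l-1}$ runs of $w$ consecutive sets. By Lemma~\ref{key}, with $l-1$
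in place of $k$, there is a set $Z$ with $\lambda_M(Z)<l-1$ between the
first and last members of each run. These $w^{l-1}$ sets are distinct
and form a chain, contrary to the inductive hypothesis.

For the last assertion, $w^k=|\cF|^k2^m$, where
$$m=k\big(1+q^{3(k-1)^2}\big)\le 2k\,q^{3(k-1)^2}
\le q^{k+3(k-1)^2}\le q^{k^3}.$$
Here we used $2k\le 2^k\le q^k$ and
$k^3-k-3(k-1)^2=(k-1)(k^2-2k+3)\ge 0$.
\end{proof}

Since $|\cF|^k\tower(2,q,k,3)\le|\cF|^{k+1}\tower(q,q,k,6)$, we recover
the bound for several fields in~\cite{bg}. Taking $|\cF|=1$ gives
Theorem~\ref{main}.

\section{Branch-width}\label{sec:bw}

Consider trees in which every vertex has degree $1$ or $3$, and whose
leaves are the elements of a given matroid $N$ with $|E(N)|\ge 2$. Each
edge of such a tree splits $E(N)$ into two parts. The {\em
branch-width} of $N$ is the least $k$ for which there is such a tree
with $\lambda_N(X)<k$ for every part $X$ that arises in this way.

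Corollary~\ref{bw} is the case $|\cF|=1$ of the next result.

\begin{corollary}\label{bw2}
If $M$ is an excluded minor for $\cF$-representability with
branch-width $k$, then $|E(M)|\le 2^t$, where
$t=|\cF|^k\tower(2,q,k,3)$.
\end{corollary}

\begin{proof}
Take a tree that attains the branch-width, and root it at a leaf. Along
any path from the root, the sets of leaves below successive edges form
a strictly decreasing chain of sets $X$ with $\lambda_M(X)<k$. By
Theorem~\ref{main2}, the path has fewer than $w^k\le t$ edges. Each
vertex has at most two children, so the tree has at most
$2^{t-1}+1\le 2^t$ leaves.
\end{proof}

\end{document}
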